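\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=red,linkcolor=blue,urlcolor=red}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Op}{\mathcal{P}}
\newcommand{\Alg}{\mathsf{ALG}_{\Op}}
\newcommand{\Algop}{\mathsf{ALG}^{op}_{\Op}}
\newcommand{\Fin}{\mathsf{FIN}_R}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\X}{\mathbb{X}}

\title{The Rosick\'y Tangent Categories of an Operad via Base Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

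\begin{abstract}
A tangent category is a category with an endofunctor that behaves like the tangent bundle of a manifold. Ikonicoff, Lanfranchi, and Lemay proved that the category of algebras of any operad over a commutative ring, and also its opposite, are Cartesian Rosick\'y tangent categories. The two tangent bundle functors are adjoint, and are given by the semi-direct product and by the free algebra on the K\"ahler differentials. We give a short, self-contained proof of this theorem. An algebra of an operad can be tensored with a commutative algebra, and when the latter is free of finite rank, this operation has a left adjoint obtained by comparing coefficients. Such commutative algebras therefore act on both categories, and both tangent structures come from the ring of dual numbers. The axioms are checked only once, by substituting variables, and the check does not involve the operad.
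\end{abstract}

\tableofcontents

\section{Introduction}

Tangent categories go back to Rosick\'y \cite{Ros}, and were given their present form by Cockett and Cruttwell \cite{CC14}. They axiomatize an endofunctor $\T$ together with the projection, fibrewise sum, vertical lift, and canonical flip that the tangent bundle of a smooth manifold carries (Definition \ref{def:tan}). Two basic examples come from algebra. Commutative algebras form a tangent category with $\T(A)=A[x]/(x^2)$, and affine schemes form one with $\T^\circ(A)=\mathsf{Sym}_A(\Omega_A)$; see \cite{CL}.

An operad $\Op$ over a commutative ring $R$ describes a kind of algebra with multilinear operations, such as commutative, associative, or Lie algebras \cite{LV}. Ikonicoff, Lanfranchi, and Lemay showed that both examples extend to the category $\Alg$ of algebras of an arbitrary operad \cite[Theorem 4.3.3, Lemma 4.4.2, and Theorem 4.4.4]{ILL}. Their result says that $\Alg$ and $\Algop$ are Cartesian Rosick\'y tangent categories, with tangent bundles
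\[ \T(A)=A\ltimes A \qquad\text{and}\qquad \T^\circ(A)=\Free_A(\Omega_A) \]
respectively, and that $\T^\circ$ is left adjoint to $\T$. It is the starting point of the operadic geometry developed in \cite{Lan}. Our objective is a simpler proof of this result, for every $R$ and every $\Op$, including the formulas for all the structure maps (Theorems \ref{thm:alg} and \ref{thm:op}).

The proof in \cite{ILL} passes through the monad of $\Op$. It verifies the six axioms of a coCartesian differential monad, derives from these the eight identities of a tangent monad on $R$-modules, and applies the lifting theorem \cite[Proposition 20]{CLL}. For the opposite category, it then combines the cocompleteness of $\Alg$, a lemma of Frankland on left adjoints, and the duality theorem \cite[Proposition 5.17]{CC14}. That route also gives results about monads that do not come from operads, which we do not reprove.

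We use none of these steps. Instead, we observe that $V\otimes A$ is a $\Op$-algebra for every commutative $R$-algebra $V$, and that $A\ltimes A$ is the case $V=R[x]/(x^2)$. If $V$ has a finite basis, comparing coefficients produces a $\Op$-algebra $\Lf_V(A)$ with
\[ \Alg(\Lf_V(A),B)\cong\Alg(A,V\otimes B). \]
All the structure maps of both tangent categories are then induced by homomorphisms in the variable $V$, such as $x\mapsto xy$ for the vertical lift. They are therefore automatically natural $\Op$-algebra morphisms, and each equational axiom becomes a one-line substitution. The only facts we use without proof are the Yoneda lemma, elementary properties of limits and adjoints, and the existence of algebras given by generators and relations.

The ingredients have a history. The description of tangent structures as actions of Weil algebras is due to Leung \cite{Leung} and Garner \cite{Garner}. We need only its easy direction, for which we give the argument sketched in \cite[Section 2]{Garner}, and not Leung's coherence theorem. The calculation with dual numbers is the one behind the classical example of commutative rings \cite{Ros,Garner}, and objects that induce a tangent structure by tensoring are studied as tangentoids in \cite{LL}. Obtaining a tangent structure from adjoints is the idea of \cite[Proposition 5.17]{CC14}, and appears in terms of actions in \cite[Section 1]{Ching}. The functor $\Lf_V$ is a Weil restriction, or Sweedler product; see \cite[Section 5.1.2]{AJ} for associative algebras and \cite[Section 8]{BK} for algebras of an operad over a field. Our contribution is to show that base change alone proves both halves of the operadic theorem. We have not found this proof in the literature.

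\textbf{Outline:} Section \ref{sec:tan} lists the axioms of a tangent category. Section \ref{sec:actions} checks them for the dual numbers and transports them along an action. Section \ref{sec:operads} constructs the two actions associated to an operad and proves the main theorems. Section \ref{sec:future} records two questions.

\textbf{Conventions:} We fix a commutative unital ring $R$ and write $\otimes$ for $\otimes_R$. Commutative $R$-algebras are associative and unital. Composition is written $g\circ f$, and $\langle f,g\rangle$ is the pairing into a pullback. The notation for the structure maps follows \cite{ILL}, and references to that paper use the numbering of its arXiv version.

\section{Tangent Categories}\label{sec:tan}

\subsection{The Axioms}

Since we will verify every axiom, we state the definition in full. For a natural transformation $\alpha$, we write $\alpha_\T$ for the natural transformation with components $\alpha_{\T(A)}$.

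\begin{definition}\label{def:tan} \cite[Definition 2.3 and Section 3.3]{CC14}, \cite[Section 2.1]{CC18} A \textbf{Rosick\'y tangent structure} on a category $\X$ consists of a functor $\T:\X\to\X$ and natural transformations
\[ p:\T\to 1,\quad s:\T_2\to\T,\quad z:1\to\T,\quad l:\T\to\T^2,\quad c:\T^2\to\T^2,\quad n:\T\to\T, \]
subject to the following axioms.
\begin{description}
\item[{[T.1]}] For all $m\geq 0$, the pullback $\T_m(A)$ of $m$ copies of $p_A$ exists and is preserved by every iterate $\T^k$. Its projections are written $q_j:\T_m(A)\to\T(A)$.
\item[{[T.2]}] The sum $s_A$, zero $z_A$, and negative $n_A$ make $p_A$ an Abelian group object in $\X/A$.
\item[{[T.3]}] $\T(p)\circ l=z\circ p$, \quad $\T(s)\circ\langle l\circ q_1,l\circ q_2\rangle=l\circ s$, \quad $\T(z)\circ z=l\circ z$.
\item[{[T.4]}] $p_\T\circ c=\T(p)$, \quad $s_\T\circ\langle c\circ\T(q_1),c\circ\T(q_2)\rangle=c\circ\T(s)$, \quad $c\circ\T(z)=z_\T$.
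\item[{[T.5]}] $c\circ c=1$, \quad $c\circ l=l$, \quad $\T(l)\circ l=l_\T\circ l$, \quad $c_\T\circ\T(c)\circ l_\T=\T(l)\circ c$, \quad and\\ $\T(c)\circ c_\T\circ\T(c)=c_\T\circ\T(c)\circ c_\T$.
\item[{[T.6]}] With $\xi:=\T(s)\circ\langle l\circ q_1,z_\T\circ q_2\rangle$, the following square is a pullback preserved by every $\T^k$:
\[ \xymatrix@C=3pc@R=1.5pc{ \T_2(A)\ar[r]^-{\xi_A}\ar[d]_-{p_A\circ q_1} & \T^2(A)\ar[d]^-{\T(p_A)} \\ A\ar[r]_-{z_A} & \T(A) } \]
\end{description}
A category with such a structure is a \textbf{Rosick\'y tangent category}. It is \textbf{Cartesian} if it has finite products and $\T$ preserves them.
\end{definition}

In \cite{CC14}, the last axiom asks that $\xi$ be the equalizer of $\T(p)$ and $z\circ p\circ\T(p)$. This is the same condition: since $p\circ z=1$, a map $f$ factors through $z$ exactly when $f=z\circ p\circ f$, and then uniquely.

\section{Actions of the Dual Numbers}\label{sec:actions}

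This section contains all the checking of axioms in the paper. No operad appears in it.

\subsection{The Dual Numbers}

Let $\Fin$ be the category of commutative $R$-algebras that are free of finite rank as $R$-modules. It is symmetric monoidal under $\otimes$, and its unit $R$ is an initial object. Put
\[ W:=R[x]/(x^2), \qquad W_m:=R[x_1,\dots,x_m]/(x_ix_j : 1\leq i,j\leq m). \]
In a tensor product of such algebras, we use the letters $x$, $y$, $w$ for the variables of the first, second, and third factor. Thus $W\otimes W_2$ has variables $x,y_1,y_2$. Define the following morphisms of $\Fin$:
\begin{align*}
p&:W\to R, & x&\mapsto 0; & q_j&:W_m\to W, & x_i&\mapsto\delta_{ij}x;\\
z&:R\to W, & 1&\mapsto 1; & s&:W_2\to W, & x_i&\mapsto x;\\
n&:W\to W, & x&\mapsto -x; & l&:W\to W\otimes W, & x&\mapsto xy;\\
c&:W\otimes W\to W\otimes W, & (x,y)&\mapsto(y,x); & \xi&:W_2\to W\otimes W, & (x_1,x_2)&\mapsto(xy,y).
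\end{align*}
For a morphism $\phi$ of $\Fin$, write $\T(\phi):=1_W\otimes\phi$ and $\phi_\T:=\phi\otimes 1_W$. By the \textbf{tangent pullbacks} we mean the cones $(q_j:W_m\to W)_{1\leq j\leq m}$ over $m$ copies of $p$, together with the square
\[ \xymatrix@C=3pc@R=1.5pc{ W_2\ar[r]^-{\xi}\ar[d]_-{p\circ q_1} & W\otimes W\ar[d]^-{\T(p)} \\ R\ar[r]_-{z} & W. } \]

\begin{lemma}\label{lem:pb} Tensoring a tangent pullback with any $R$-module $M$ gives a pullback of $R$-modules.
\end{lemma}
\begin{proof} An element of $W_m\otimes M$ is uniquely of the form $a+\sum_i x_ib_i$ with $a,b_i\in M$, and $q_j$ sends it to $a+xb_j$. So it amounts to $m$ elements of $W\otimes M$ with the same constant term, as required.

For the square, $z$ is the inclusion of the constants, and $\T(p)$ sends $a+xb+yb'+xyb''$ to $a+xb$. Their pullback therefore consists of the elements with $b=0$, mapped to $M$ by the constant term. The map $\xi$ sends $a+x_1b_1+x_2b_2$ to $a+yb_2+xyb_1$, so it is a bijection onto these elements that keeps the constant term.
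\end{proof}

Taking $M=R$ and $M=W$ shows that $W_m$, $W\otimes W_2$, and $W_2\otimes W$ are pullbacks in $\Fin$. So the pairings in Definition \ref{def:tan} make sense for the morphisms above.

\begin{lemma}\label{lem:eq} The morphisms above satisfy the equations of \textbf{[T.2]} to \textbf{[T.5]}, and $\xi=\T(s)\circ\langle l\circ q_1,z_\T\circ q_2\rangle$.
\end{lemma}
\begin{proof} The maps $s$, $z$, and $n$ keep the constant term and act on the remaining coefficients by the sum, zero, and negative of $R$. This gives \textbf{[T.2]}. The last equation of \textbf{[T.3]} holds because $R$ is initial. The last equation of \textbf{[T.5]} holds because $c_\T$ and $\T(c)$ are the transpositions $(x\ y)$ and $(y\ w)$ of the variables, so that both sides are $(x\ w)$. Each remaining equation is one line of the following table, in which we evaluate its two sides on the variables:
\begin{align*}
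&\T(p)\circ l:\ x\mapsto xy\mapsto 0 && z\circ p:\ x\mapsto 0\\
&\T(s)\circ\langle l\circ q_1,l\circ q_2\rangle:\ x_i\mapsto xy_i\mapsto xy && l\circ s:\ x_i\mapsto x\mapsto xy\\
&p_\T\circ c:\ (x,y)\mapsto(y,x)\mapsto(x,0) && \T(p):\ (x,y)\mapsto(x,0)\\
&s_\T\circ\langle c\circ\T(q_1),c\circ\T(q_2)\rangle:\ (x,y_i)\mapsto(y,x_i)\mapsto(y,x) && c\circ\T(s):\ (x,y_i)\mapsto(x,y)\mapsto(y,x)\\
&c\circ\T(z):\ x\mapsto x\mapsto y && z_\T:\ x\mapsto y\\
&c\circ c:\ (x,y)\mapsto(y,x)\mapsto(x,y) && 1:\ (x,y)\mapsto(x,y)\\
&c\circ l:\ x\mapsto xy\mapsto yx && l:\ x\mapsto xy\\
&\T(l)\circ l:\ x\mapsto xy\mapsto x(yw) && l_\T\circ l:\ x\mapsto xy\mapsto(xy)w\\
&c_\T\circ\T(c)\circ l_\T:\ (x,y)\mapsto(xy,w)\mapsto(xw,y)\mapsto(yw,x) && \T(l)\circ c:\ (x,y)\mapsto(y,x)\mapsto(yw,x)\\
&\T(s)\circ\langle l\circ q_1,z_\T\circ q_2\rangle:\ (x_1,x_2)\mapsto(xy_1,y_2)\mapsto(xy,y) && \xi:\ (x_1,x_2)\mapsto(xy,y).
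\end{align*}
In each line the two sides agree.
\end{proof}

\subsection{Tangent Structure from an Action}

The following is the notion of \cite[Section 3]{Garner}, with $\Fin$ in place of Leung's category of Weil algebras.

\begin{definition} A \textbf{tangent action} on a category $\X$ is a functor $\Fin\times\X\to\X$, written $(V,A)\mapsto V\cdot A$, with natural isomorphisms
\[ U\cdot(V\cdot A)\cong(U\otimes V)\cdot A, \qquad R\cdot A\cong A \]
satisfying the usual pentagon and triangle axioms, such that each functor $-\cdot A$ sends the tangent pullbacks to pullbacks.
\end{definition}

As is customary, we treat these coherent isomorphisms as identifications.

\begin{proposition}\label{prop:action} A tangent action on $\X$ gives a Rosick\'y tangent structure with $\T(A)=W\cdot A$ and $\T_m(A)=W_m\cdot A$, whose structure maps are $\phi_A:=\phi\cdot A$ for $\phi=p,q_j,s,z,l,c,n$.
\end{proposition}
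\begin{proof} The symmetry of $\otimes$ gives isomorphisms, natural in $V$,
\[ \T^k(V\cdot A)\cong(W^{\otimes k}\otimes V)\cdot A\cong(V\otimes W^{\otimes k})\cdot A\cong V\cdot\T^k(A). \]
Since $-\cdot\T^k(A)$ sends the tangent pullbacks to pullbacks, so does $\T^k(-\cdot A)$. In particular, \textbf{[T.1]} holds.

The functor $-\cdot A$ sends $\T(\phi)$ to $\T(\phi_A)$ and $\phi_\T$ to $\phi_{\T(A)}$. It preserves the pairings in Lemma \ref{lem:eq}, because it sends the pullbacks $W_m$, $W\otimes W_2$, and $W_2\otimes W$ to the pullbacks $\T_m(A)$, $\T(\T_2(A))$, and $\T_2(\T(A))$. Applying it to Lemma \ref{lem:eq} therefore proves \textbf{[T.2]} to \textbf{[T.5]}, and shows that the square in \textbf{[T.6]} is the image of a tangent pullback. So \textbf{[T.6]} follows from the first paragraph.
\end{proof}

\section{The Two Tangent Categories of an Operad}\label{sec:operads}

We now construct tangent actions on $\Alg$ and on $\Algop$, and read off the resulting tangent structures.

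\subsection{Base Change for Algebras of an Operad}

Let $\Op$ be a symmetric operad in $R$-modules \cite[Chapter 5]{LV}. A \textbf{$\Op$-algebra} is an $R$-module $A$ with operations $\mu(a_1,\dots,a_k)\in A$, for $k\geq 0$ and $\mu\in\Op(k)$, which are linear in $\mu$ and in each $a_i$ and satisfy
\begin{equation}\label{eq:alg}
\begin{gathered}
1_\Op(a)=a, \qquad (\mu\cdot\sigma)(a_1,\dots,a_k)=\mu(a_{\sigma^{-1}(1)},\dots,a_{\sigma^{-1}(k)}),\\
\big(\mu(\nu_1,\dots,\nu_k)\big)(\vec a_1,\dots,\vec a_k)=\mu\big(\nu_1(\vec a_1),\dots,\nu_k(\vec a_k)\big).
\end{gathered}
\end{equation}
Morphisms are the linear maps that preserve the operations. As in any category of algebras defined by operations and equations, limits in $\Alg$ are computed on underlying sets, and algebras can be presented by generators and relations. In particular, $\Alg$ has finite products and finite coproducts.

For $V$ in $\Fin$ and a $\Op$-algebra $A$, define operations on $V\otimes A$ by
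\begin{equation}\label{eq:bc}
\mu(v_1\otimes a_1,\dots,v_k\otimes a_k):=v_1\cdots v_k\otimes\mu(a_1,\dots,a_k),
\end{equation}
where the empty product is $1$. We call $V\otimes A$ the \textbf{base change} of $A$ to $V$.

\begin{lemma}\label{lem:bc} Let $\Op$ be an operad. Then $V\cdot A:=V\otimes A$ is a tangent action on $\Alg$.
\end{lemma}
\begin{proof} Each variable occurs exactly once on each side of an identity in (\ref{eq:alg}). Evaluated on pure tensors $v_i\otimes a_i$, each side is therefore the corresponding side for $A$, tensored with the product of all the $v_i$. This product does not depend on order or bracketing, so $V\otimes A$ is a $\Op$-algebra.

By (\ref{eq:bc}), $\phi\otimes f$ is a $\Op$-algebra morphism whenever $\phi$ is a morphism of $\Fin$ and $f$ is a morphism of $\Alg$. Likewise, the canonical isomorphisms of modules $U\otimes(V\otimes A)\cong(U\otimes V)\otimes A$ and $R\otimes A\cong A$ preserve the operations. Finally, $-\otimes A$ sends the tangent pullbacks to pullbacks by Lemma \ref{lem:pb}.
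\end{proof}

\subsection{Tangent Structure on the Category of Algebras}

For $V=W$, expanding (\ref{eq:bc}) with $x^2=0$ gives
\begin{equation}\label{eq:semi}
\mu(a_1+xb_1,\dots,a_k+xb_k)=\mu(a_1,\dots,a_k)+x\sum_{i=1}^k\mu(a_1,\dots,b_i,\dots,a_k).
\end{equation}
Writing $(a,b)$ for $a+xb$, this is the formula that defines the \textbf{semi-direct product} $A\ltimes A$ \cite[Section 12.3.2]{LV}. In the same way, $W_m\otimes A$ is the semi-direct product $A\ltimes A^m$.

\begin{thm}\label{thm:alg} Let $\Op$ be an operad. Consider:
\begin{enumerate}[{\em (i)}]
\item The functor $\T(A)=A\ltimes A$, with $\T(f)(a,b)=(f(a),f(b))$;
\item The projection $p_A(a,b)=a$, with pullbacks $\T_m(A)=A\ltimes A^m$ and $q_j(a,b_1,\dots,b_m)=(a,b_j)$;
\item The sum $s_A(a,b_1,b_2)=(a,b_1+b_2)$, the zero $z_A(a)=(a,0)$, and the negative $n_A(a,b)=(a,-b)$;
\item The vertical lift $l_A(a,b)=(a,0,0,b)$ and the canonical flip $c_A(a,b,a',b')=(a,a',b,b')$.
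\end{enumerate}
With this structure, $\Alg$ is a Cartesian Rosick\'y tangent category.
\end{thm}
\begin{proof} Apply Proposition \ref{prop:action} to Lemma \ref{lem:bc}. The listed maps are the maps $\phi\otimes 1_A$ in coordinates, where $(a,b,a',b')$ stands for $(a+yb)+x(a'+yb')$. The functor $W\otimes-$ preserves finite products, since it does so on modules.
\end{proof}

\subsection{Adjoint Tangent Structure on the Opposite Category}

The action on the opposite category is given by the left adjoints of base change.

\begin{lemma}\label{lem:weil} For $V$ in $\Fin$ and a $\Op$-algebra $A$, there is a $\Op$-algebra $\Lf_V(A)$ with a bijection, natural in $B$,
\begin{equation}\label{eq:adj}
\Alg(\Lf_V(A),B)\cong\Alg(A,V\otimes B).
\end{equation}
\end{lemma}
\begin{proof} Choose a basis $e_1,\dots,e_r$ of $V$, and write $e_{i_1}\cdots e_{i_k}=\sum_j\gamma^j_{i_1\dots i_k}e_j$ for $k\geq 0$. A function $A\to V\otimes B$ is uniquely of the form $a\mapsto\sum_j e_j\otimes a^{(j)}$ with $a^{(j)}\in B$. By (\ref{eq:bc}), it is a $\Op$-algebra morphism if and only if each $a\mapsto a^{(j)}$ is linear and
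\[ \mu(a_1,\dots,a_k)^{(j)}=\sum_{i_1,\dots,i_k}\gamma^j_{i_1\dots i_k}\,\mu\big(a_1^{(i_1)},\dots,a_k^{(i_k)}\big). \]
Let $\Lf_V(A)$ be the $\Op$-algebra generated by symbols $a^{(j)}$, for $a\in A$ and $1\leq j\leq r$, subject to exactly these relations.
\end{proof}

By the Yoneda lemma, $\Lf$ extends uniquely to a functor, contravariant in $V$ and covariant in $A$, for which (\ref{eq:adj}) is natural in all three variables. The unit of the adjunction $\Lf_V\dashv V\otimes-$ is $\eta^V(a)=\sum_j e_j\otimes a^{(j)}$. For $\phi:U\to V$, naturality says that the induced morphism $\phi^\circ:\Lf_V(A)\to\Lf_U(A)$ is determined by
\begin{equation}\label{eq:mate}
(1_V\otimes\phi^\circ)\circ\eta^V=(\phi\otimes 1)\circ\eta^U.
\end{equation}
In words, $\phi^\circ$ sends the generator $a^{(j)}$ to the coefficient of $e_j$ in $(\phi\otimes 1)(\eta^U(a))$.

\begin{lemma}\label{lem:opaction} Let $\Op$ be an operad. Then $V\cdot A:=\Lf_V(A)$ is a tangent action on $\Algop$.
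\end{lemma}
\begin{proof} By the variances just noted, this is a functor $\Fin\times\Algop\to\Algop$. We have natural bijections
\[ \Alg(\Lf_U\Lf_V(A),B)\cong\Alg(A,V\otimes U\otimes B)\cong\Alg(A,U\otimes V\otimes B)\cong\Alg(\Lf_{U\otimes V}(A),B) \]
and $\Alg(\Lf_R(A),B)\cong\Alg(A,B)$. These give natural isomorphisms $\Lf_U\Lf_V\cong\Lf_{U\otimes V}$ and $\Lf_R\cong 1$.

To check the pentagon and the triangle, apply $\Alg(-,B)$. By (\ref{eq:adj}), each vertex becomes a set $\Alg(A,N\otimes B)$, where $N$ is a tensor product of the algebras involved, and each edge becomes the map that reorders the factors of $N$ or deletes a factor $R$. Both ways around the diagram perform the same rearrangement, so it commutes.

Lastly, Lemma \ref{lem:bc} and the fact that $\Alg(A,-)$ preserves limits show that $V\mapsto\Alg(A,V\otimes B)$ sends the tangent pullbacks to pullbacks of sets, for every $B$. By (\ref{eq:adj}), this says precisely that $V\mapsto\Lf_V(A)$ sends them to pullbacks in $\Algop$.
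\end{proof}

It remains to recognize $\Lf_W(A)$. We recall the relevant notions from \cite[Section 12.3]{LV} and \cite[Section 4.4]{ILL}. An \textbf{$A$-module} is an $R$-module $M$ with multilinear operations $\mu(a_1,\dots,b,\dots,a_k)\in M$, where one argument $b$ is in $M$ and the others are in $A$, satisfying (\ref{eq:alg}) whenever exactly one variable is in $M$. A morphism $f:A\to B$ of $\Op$-algebras makes $B$ an $A$-module $B_f$. A \textbf{derivation} is a linear map $D:A\to M$ such that
\[ D(\mu(a_1,\dots,a_k))=\sum_{i=1}^k\mu(a_1,\dots,D(a_i),\dots,a_k). \]
The \textbf{module of K\"ahler differentials} $\Omega_A$ is the $A$-module generated by symbols $\dd(a)$, subject to $\dd$ being a derivation. The \textbf{free $A$-algebra} $\Free_A(M)$ is the $\Op$-algebra generated by the elements of $A$ and of $M$, subject to the maps from $A$ and $M$ being morphisms of $\Op$-algebras and of $A$-modules respectively. Thus $\Free_A$ is left adjoint to the forgetful functor from $\Op$-algebras under $A$ to $A$-modules.

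\begin{lemma}\label{lem:kahler} There is an isomorphism $\Lf_W(A)\cong\Free_A(\Omega_A)$ under which $\eta^W(a)=a+x\,\dd(a)$.
\end{lemma}
\begin{proof} A morphism $\Free_A(\Omega_A)\to B$ consists of a morphism $f:A\to B$ and an $A$-module morphism $\Omega_A\to B_f$, that is, a derivation $D:A\to B_f$. By (\ref{eq:semi}), these are exactly the pairs $(f,D)$ for which $a\mapsto f(a)+xD(a)$ is a morphism $A\to W\otimes B$. So $\Free_A(\Omega_A)$ has the universal property (\ref{eq:adj}), with the stated unit.
\end{proof}

Put $\T^\circ:=\Lf_W$ and $\T^\circ_m:=\Lf_{W_m}$. We name the generators of $\T^\circ_m(A)$ and of $\T^\circ\T^\circ(A)\cong\Lf_{W\otimes W}(A)$ as the coefficients of the units:
\[ \eta^{W_m}(a)=a+\sum_{i=1}^m x_i\,\dd_i(a), \qquad \eta^{W\otimes W}(a)=a+y\,\dd(a)+x\,\dd'(a)+xy\,\dd'\dd(a). \]
Here $\dd$ belongs to the inner copy of $\T^\circ$ and $\dd'$ to the outer one. Indeed, by the proof of Lemma \ref{lem:opaction}, the second unit is obtained by applying $b\mapsto b+x\,\dd'(b)$ to the coefficients of $a+y\,\dd(a)$.

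\begin{thm}\label{thm:op} Let $\Op$ be an operad. Consider the following functor and morphisms of $\Alg$, where each of the morphisms in (ii) to (vii) sends the generator $a$ to $a$:
\begin{enumerate}[{\em (i)}]
\item The functor $\T^\circ(A)=\Free_A(\Omega_A)$, with $\T^\circ(f)(a)=f(a)$ and $\T^\circ(f)(\dd(a))=\dd(f(a))$;
\item The projection $p^\circ_A:A\to\T^\circ(A)$, with pushouts $\T^\circ_m(A)$ and injections $q^\circ_j(\dd(a))=\dd_j(a)$;
\item The sum $s^\circ_A:\T^\circ(A)\to\T^\circ_2(A)$, with $s^\circ_A(\dd(a))=\dd_1(a)+\dd_2(a)$;
\item The zero $z^\circ_A:\T^\circ(A)\to A$, with $z^\circ_A(\dd(a))=0$;
\item The vertical lift $l^\circ_A:\T^\circ\T^\circ(A)\to\T^\circ(A)$, with $l^\circ_A(\dd(a))=l^\circ_A(\dd'(a))=0$ and $l^\circ_A(\dd'\dd(a))=\dd(a)$;
\item The canonical flip $c^\circ_A:\T^\circ\T^\circ(A)\to\T^\circ\T^\circ(A)$, which exchanges $\dd(a)$ and $\dd'(a)$ and fixes $\dd'\dd(a)$;
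\item The negative $n^\circ_A:\T^\circ(A)\to\T^\circ(A)$, with $n^\circ_A(\dd(a))=-\dd(a)$.
\end{enumerate}
With this structure, $\Algop$ is a Cartesian Rosick\'y tangent category. Moreover, as endofunctors of $\Alg$, we have $\T^\circ\dashv\T$ with unit $a\mapsto(a,\dd(a))$, and $\T^\circ_m\dashv\T_m$ for every $m$.
\end{thm}
\begin{proof} Proposition \ref{prop:action} and Lemma \ref{lem:opaction} give a Rosick\'y tangent structure on $\Algop$ with structure maps $\phi^\circ$. Lemma \ref{lem:kahler} identifies its functor, and the formula for $\T^\circ(f)$ is the naturality of $\eta^W$. The adjunctions are (\ref{eq:adj}) for $V=W$ and $V=W_m$. As a left adjoint, $\T^\circ$ preserves the finite coproducts of $\Alg$, so the structure is Cartesian.

To find the structure maps on generators, we follow (\ref{eq:mate}) and apply each $\phi$ to the unit of its domain:
\begin{align*}
p&:\ a, & q_j&:\ a+x\,\dd_j(a), & s&:\ a+x\,(\dd_1(a)+\dd_2(a)),\\
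z&:\ a+x\,0, & l&:\ a+xy\,\dd(a), & c&:\ a+y\,\dd'(a)+x\,\dd(a)+xy\,\dd'\dd(a),\\
n&:\ a-x\,\dd(a).
\end{align*}
Comparing coefficients with the unit of its codomain gives (ii) to (vii).
\end{proof}

\begin{example} For the commutative and associative operads, the presentation in Lemma \ref{lem:weil} builds $\T^\circ(A)$ by adjoining to $A$ symbols $\dd(a)$, linear in $a$, with $\dd(ab)=\dd(a)b+a\,\dd(b)$ and $\dd(1)=0$. For the Lie operad, the relation is $\dd[a,b]=[\dd(a),b]+[a,\dd(b)]$. In each case, it is the coefficient of $x$ in the statement that $a\mapsto a+x\,\dd(a)$ preserves the operations.
\end{example}

\section{Future Work}\label{sec:future}

The proof suggests two questions.
\begin{enumerate}[{\em (i)}]
\item The differential objects and differential bundles of $\Algop$ are studied in \cite{ILL,Lan}. Can their descriptions also be simplified using (\ref{eq:adj})?
\item Our two actions are defined on all of $\Fin$. For instance, $V=R[x]/(x^{k+1})$ gives an operadic analogue of the algebra of $k$-jets. Which coCartesian differential monads on $R$-modules admit a similar action of $\Fin$ on their algebras?
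\end{enumerate}

\end{document}
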